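\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\def\V{{\cal V}}
\def\Lop{{\cal L}}
\def\Prob{{\rm P}}

\begin{document}

\begin{center}
{\Large\bf The de Sitter Entropy and the Volume of Inflation:\\[5pt] A Sharp Bound}\\[10pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{center}{\bf Abstract}\end{center}
We prove that, in the branching description of stochastic inflation, detailed balance limits any finite reheating volume to $e^{2S/3}$ Hubble patches, where $S$ is the de Sitter entropy. The probability of exceeding this value has a universal tail, for any potential and on both sides of the transition to eternal inflation. Explicit slow-roll potentials attain the exponent $2/3$, and so are counterexamples to the conjectured universal bound $e^{S/2}$.

\tableofcontents

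\section{Executive Summary}

Whether the entropy $S$ of the cosmological horizon counts states is a basic open question about accelerating spacetimes. Inflation provides one of the few quantitative tests: an observer in a universe where inflation has ended everywhere should not have access to more than $e^S$ modes~\cite{ADNTV}. The Snowmass report on theoretical astrophysics and cosmology~\cite{Snowmass} is a survey with no single main theorem, and it is this statement, from its Sec.~7.2, that we improve. The report notes that the bound has been checked in examples, outside the eternal regime, and that it depends on the statistics of the fluctuations. Its strongest form in the literature is the conjecture that a finite reheating volume never exceeds $e^{S/2}$, apart from non-perturbatively rare events~\cite{DSV1,DSV2}.

We determine the optimal bound within the branching description of inflation. Let $\V$ be the number of Hubble patches on the reheating surface and $\Delta$ the growth of the entropy between the beginning and the end of inflation. For patches that divide in two, we show that
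\beq
\Prob(v\le \V<\infty)\le 4.5\left(\frac{e^{2\Delta/3}}{v}\right)^{1/2}\qquad\text{for all } v>0\ .
\eeq
The only dynamical assumption is detailed balance. The potential, the number of fields and the form of the noise are otherwise arbitrary, and inflation may be eternal.

Broadly, our results have three consequences: (i) the $e^S$ bound holds for all of these models, with violations of probability at most $e^{-S/6}$ up to prefactors; (ii) the $e^{S/2}$ conjecture is false, because there are non-eternal slow-roll potentials that produce $e^{2S/3}$ patches, up to a power of $S$, with probability tending to one; and (iii) the exponent $1/2$ is restored unless the model is exponentially close to the onset of eternal inflation. The exponents $2/3$ and $1/6$, and the amount of tuning needed in (iii), are all optimal.

These are theorems about the stochastic model in which the conjecture was developed. They are not a derivation of that model from quantum gravity.

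\section{Topical Introduction}

\subsection{The Volume of Inflation}

We set $M_{\rm pl}=1$, so that $S=8\pi^2/H^2=24\pi^2/V(\phi)$. The entropy bound was first derived for the classical inflaton trajectory~\cite{ADNTV}. The onset of eternal inflation was then located at $\Omega=1$, where $\Omega=2\pi^2\dot\phi^2/(3H^4)$, by modeling Hubble patches as a branching population~\cite{CDNSZ}. Dubovsky, Senatore and Villadoro computed the distribution of $\V$ at constant $\Omega$ and found that the largest finite volume is $e^{S_{\rm end}/2}$, with $S_{\rm end}$ the entropy at reheating~\cite{DSV1}. They recovered the same exponent in other dimensions, with higher-derivative corrections and in two multi-field examples. On this basis they conjectured that it is universal, and that it holds separately for each region of the reheating surface~\cite{DSV2}. A WKB calculation of the mean volume with slowly varying $\Omega$ gave further support~\cite{LP}.

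More recent work has sharpened the question. Non-Gaussian tails can move the transition to eternal inflation and put the entropy bound in doubt~\cite{CGP}. The phase-space dynamics of light fields in de Sitter space does not obey detailed balance, which raises the question of what role housekeeping entropy plays~\cite{GGP}. In the scale-invariant limit, the growth of the volume has been identified with KPZ scaling in Liouville gravity~\cite{CIM}. To our knowledge, there has been neither a bound on the distribution of $\V$ for a general potential nor a slow-roll counterexample to $e^{S/2}$.

\subsection{Stochastic Inflation as a Branching Process}

We use the population model of~\cite{CDNSZ,DSV1}, allowing a general state space $X$ for the coarse-grained fields. A patch in the state $x$ divides into $k$ daughters, with $k\ge2$ an integer. Each daughter independently meets one of three fates. With probability $K(x,dy)$ it is still inflating when its turn comes to divide, and is then in $dy$. With probability $\chi(x)$ it first reheats, in a chosen region $I$ of the reheating surface. With the remaining probability $\chi_0(x)$ it stops inflating in some other way. The volume $\V\in\{0,1,\ldots,\infty\}$ is the total number of patches that reheat in $I$, which may be the whole surface.

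Our assumption is that there is a finite measure $m$ on $X$ for which
\beq\label{eq:db}
m(dx)\,K(x,dy)=m(dy)\,K(y,dx)\ .
\eeq
For slow-roll inflation, $m$ is the de Sitter weight $e^S$. To see this, note that the noise $H/2\pi$ and the drift $-\nabla V/V$ per e-fold~\cite{Starobinsky} give the generator
\beq\label{eq:gen}
\Lop=\frac1S\left(\nabla^2+\nabla S\cdot\nabla\right)\ ,\qquad dm=S\,e^{S}\,d{\rm vol}\ ,
\eeq
for any number of fields and any field-space metric. The operator $\Lop$ is self-adjoint in $L^2(m)$, with absorbing conditions at reheating and reflecting conditions at the barriers that bound the field space. We use the It\^o ordering; the other common orderings change $m$ by a power of $S$. If patches divide at the rate $\beta=3/(k-1)$ per e-fold, then $K=\beta(\beta-\Lop)^{-1}$ and \eqref{eq:db} follows.

Equation \eqref{eq:db} equally covers division at fixed intervals, the nearest-neighbor lattice model of~\cite{CDNSZ}, and tunneling between vacua with rates in the ratio $e^{S(y)-S(x)}$~\cite{LW}. It also covers any non-Gaussian noise that respects detailed balance. The spacetime dimension plays no role.

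\subsection{Initial and Final Entropies}

We start from one patch that is about to divide, with its state drawn from a probability distribution $f\,dm$. We define
\beq\label{eq:ent}
e^{S_f}=\int\chi\,dm\ ,\qquad e^{-S_i}=\left(\int f^{3/2}dm\right)^{2}\ ,\qquad \Delta=S_f-S_i\ .
\eeq
The difference $\Delta$ does not depend on the normalization of $m$. If $f$ is constant on a cell $B$ and zero elsewhere, then $e^{S_i}=m(B)$. Thus $S_i$ is the initial de Sitter entropy, up to the logarithm of the size of the cell.

Similarly, $S_f$ is controlled by the entropy at reheating. In the model \eqref{eq:gen} we have $\chi\le\tilde\chi$, where $\tilde\chi$ is the probability of reaching $I$ before dividing when the rest of the boundary is made reflecting. This function solves $(\beta-\Lop)\tilde\chi=0$, so it minimizes
\beq
Q(\xi)=\int\left(S\xi^2+\beta^{-1}|\nabla\xi|^2\right)e^S\,d{\rm vol}
\eeq
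among functions with $\xi=1$ on $I$. Varying in the direction $1-\tilde\chi$ gives $Q(\tilde\chi)=\int\tilde\chi\,dm$. A trial function that falls linearly to zero across a layer $I_d$ of thickness $d$ then yields
\beq\label{eq:Sf}
S_f\le S_*+\log\left[\left(S_*+\frac1{\beta d^2}\right){\rm vol}(I_d)\right]\ ,
\eeq
where $S_*$ is the largest entropy in the layer. For $d\sim H$, the right side is the entropy on $I$ plus logarithmic terms.

\section{A Universal Bound on the Volume}\label{sec:upper}

Every process obeying \eqref{eq:db} satisfies, for all $v>0$,
\beq\label{eq:main}
\Prob(v\le\V<\infty)\le C_k\left(\frac{e^{2\Delta/3}}{v}\right)^{1/2}\ ,\qquad C_k=\frac{e}{e-1}\sqrt{\frac{2k^2}{k-1}}\ .
\eeq
In particular $C_2<4.5$, and $\Prob(e^{S_f}\le\V<\infty)\le C_k\,e^{-S_f/6-S_i/3}$. Since $I$ is arbitrary, each part of the reheating surface is bounded by its own entropy, which is the form of locality anticipated in~\cite{DSV2}.

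The proof combines the convexity of the branching equation with the stability of its solution. Both tools are classical: we use the Schur test, and the strategy of testing a nonlinear equation against its stable solution goes back to~\cite{CR}. The $v^{-1/2}$ tail is also familiar from critical branching. What is new is a scale for that tail that depends only on the entropy.

\subsection{Stability of the Generating Function}

For $0<s<1$, let $g_s(x)=\langle s^\V\rangle_x$, with $s^\infty=0$. As $s\to1$ this increases to $g_1(x)=\Prob_x(\V<\infty)$. The independence of the daughters gives
\beq\label{eq:branch}
g_s=\left(\chi_0+s\chi+Kg_s\right)^k\ ,\qquad 0<s\le1\ .
\eeq
Fix $0<s<t\le1$ and define
\beq
W=g_t-g_s\ ,\qquad F_t=\frac1k\,g_t^{1/k-1}\ ,\qquad c=\frac{k-1}{2k^2}\ .
\eeq
Then $0\le W\le g_t$, and $W$ vanishes outside the set $Y$ of states with $\Prob_x(0<\V<\infty)>0$. On $Y$ we have $g_t>0$ and $F_tW^2\le1$, so the integrals below, which we take over $Y$, are finite.

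The second derivative of $y^{1/k}$ is at most $-2c$ on $(0,1]$. Taking the $k$-th root of \eqref{eq:branch} and subtracting therefore gives, on $Y$,
\beq\label{eq:convex}
F_tW+cW^2\le g_t^{1/k}-g_s^{1/k}=(t-s)\chi+KW\ .
\eeq

Now let $t<1$. The derivative $\dot g=\partial_tg_t$ is bounded, and it is strictly positive on $Y$. Differentiating \eqref{eq:branch} gives $F_t\dot g=\chi+K\dot g$, and hence $K\dot g\le F_t\dot g$ on $Y$. For $x,y\in Y$ we also have
\beq
2W(x)W(y)\le W(x)^2\,\frac{\dot g(y)}{\dot g(x)}+W(y)^2\,\frac{\dot g(x)}{\dot g(y)}\ .
\eeq
We integrate this against $m(dx)K(x,dy)$. By detailed balance the two terms on the right contribute equally, so
\beq\label{eq:stable}
\int W\,KW\,dm\le\int W^2\,\frac{K\dot g}{\dot g}\,dm\le\int F_tW^2\,dm\ .
\eeq
No assumption about the phase has been made. Realizations of infinite volume are removed by the factor $t^\V$.

\subsection{The Two-Thirds Bound}

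Multiply \eqref{eq:convex} by $W$ and integrate. The quadratic terms drop out by \eqref{eq:stable}, and H\"older's inequality leaves
\beq\label{eq:cubic}
c\,\|W\|_3^3\le(t-s)\int\chi W\,dm\le(t-s)\,\|\chi\|_{3/2}\,\|W\|_3\ ,
\eeq
where all norms refer to $m$. Since $\chi\le1$, we have $\|\chi\|_{3/2}\le e^{2S_f/3}$. Sending $t\to1$ by monotone convergence, we obtain
\beq\label{eq:L3}
\|g_1-g_s\|_3\le\left(\frac{1-s}{c}\right)^{1/2}e^{S_f/3}\ .
\eeq
Finally, $g_1-g_s$ is the average of $1-s^\V$ over realizations of finite volume, and $\|f\|_{3/2}=e^{-S_i/3}$. It follows that
\beq\label{eq:markov}
(1-s^v)\,\Prob(v\le\V<\infty)\le\int(g_1-g_s)\,f\,dm\le e^{-S_i/3}\,\|g_1-g_s\|_3\ .
\eeq
The choice $s=e^{-1/v}$, for which $1-s\le1/v$, proves \eqref{eq:main}.

\subsection{Away from the Transition}

The exponent $1/2$ reappears when the model is not critical. Let $1-\gamma$ be the top of the spectrum of the symmetric operator
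\beq
M=k\,g_1^{\kappa}\,K\,g_1^{\kappa}\ ,\qquad\kappa=\frac{k-1}{2k}\ .
\eeq
Up to conjugation, $M$ propagates the mean population of the process conditioned on $\V<\infty$, so $\gamma$ measures the distance from the transition in either phase. For non-eternal slow-roll inflation with $k=2$, we have $\gamma=(\lambda_1-3)/(\lambda_1+3)$, where $\lambda_1$ is the lowest eigenvalue of $-\Lop$. This is the familiar eigenvalue that decides whether inflation is eternal (see, e.g.,~\cite{TD}). Whenever $\gamma>0$,
\beq\label{eq:gap}
\Prob(v\le\V<\infty)\le C_k'\left(\frac{e^{\Delta}}{\gamma\,v^2}\right)^{1/3}\ ,\qquad C_k'=\frac{e}{e-1}\left(\frac{k}{4c}\right)^{1/3}\ .
\eeq

To prove this, take $t=1$ and apply the spectral bound for $M$ to the bounded function $g_1^{-\kappa}W$. The result is $\int W\,KW\,dm\le(1-\gamma)\int F_1W^2\,dm$, which replaces \eqref{eq:stable}. Using $F_1\ge1/k$ and $\|\chi\|_2^2\le e^{S_f}$, we find from \eqref{eq:convex} that
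\beq
c\,\|W\|_3^3\le(1-s)\,\|\chi\|_2\|W\|_2-\frac\gamma k\,\|W\|_2^2\le\frac{k(1-s)^2}{4\gamma}\,e^{S_f}\ .
\eeq
Inserting this in \eqref{eq:markov} with $s=e^{-1/v}$ gives \eqref{eq:gap}.

Together, \eqref{eq:main} and \eqref{eq:gap} limit finite volumes to the scale
\beq\label{eq:scale}
e^{\Delta/2}\,\min\left(\gamma^{-1/2},\,e^{\Delta/6}\right)\ .
\eeq
For any potential whose gap is not exponentially small, volumes above $e^{(1/2+\delta)\Delta}$ are therefore exponentially rare in $\Delta$, for each $\delta>0$. This establishes the exponent of~\cite{DSV1} for untuned potentials, although not the super-exponential tail found there at constant $\Omega$.

\subsection{Beyond Detailed Balance}

Some assumption like \eqref{eq:db} is necessary. Consider $n$ states of equal weight, where each daughter advances deterministically from $j$ to $j+1$ and the daughters of state $n$ reheat. Starting from state $1$ gives $\V=k^n$ with $\Delta=0$. This dynamics is part of a cyclic shift that preserves $m$, so stationarity alone implies no bound.

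The proof does identify the correction when \eqref{eq:db} fails. Suppose there is a reversed kernel $K^\dagger$ with $m(dx)K(x,dy)=m(dy)K^\dagger(y,dx)$. Suppose also that
\beq
u=\sum_{n\ge0}(kK)^nk\chi\ ,\qquad u^\dagger=\sum_{n\ge0}(kK^\dagger)^nk\chi
\eeq
are bounded above and away from zero. Then \eqref{eq:main} holds with $m$ replaced by $\omega m$ in \eqref{eq:ent}, where $\omega=u^\dagger/u$.

Indeed, $u$ is the mean volume, so $g_1=1$. Let $W=1-g_s$ and $Z=W/u$. The inequalities $kKu\le u$, $kK^\dagger u^\dagger\le u^\dagger$ and $2Z(x)Z(y)\le Z(x)^2+Z(y)^2$ give
\beq
k\int\omega\,W\,KW\,dm\le\frac k2\int Z^2\left(u^\dagger Ku+u\,K^\dagger u^\dagger\right)dm\le\int\omega\,W^2\,dm\ .
\eeq
This is \eqref{eq:stable} for the measure $\omega m$, and \eqref{eq:cubic}--\eqref{eq:markov} follow as before.

When $K^\dagger$ has a density with respect to $K$, expanding the two series shows that $\omega=\langle e^{-\Sigma}\rangle$. Here $\Sigma=\sum_j\log(K/K^\dagger)(x_j,x_{j+1})$ is summed along a lineage, and the average is over lineages weighted by reheated volume. For stationary $m$, the quantity $\Sigma$ is the housekeeping entropy. It enters the bound through the replacement $S\to S+\log\langle e^{-\Sigma}\rangle$.

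\section{Slow-Roll Models at the Bound}\label{sec:lower}

The bounds of Sec.~\ref{sec:upper} are saturated by a single field with the generator \eqref{eq:gen} and $k=2$. For any prescribed small bound on $\epsilon_V$ and $|\eta_V|$, we construct three families of smooth potentials with arbitrarily large $\Delta$. In all of them inflation ends everywhere with probability one.

In the first family, the typical volume reaches the bound:
\beq\label{eq:A}
\Prob\left(\V\ge\Delta^{-23}\,e^{2\Delta/3}\right)\ge1-{\cal O}(1/\Delta)\ .
\eeq
In the second, for any chosen $\alpha\ge2/3$, the tail \eqref{eq:main} is attained up to a factor of $\Delta$:
\beq\label{eq:B}
\Prob\left(\V\ge e^{\alpha\Delta}\right)\gtrsim\Delta^{-1}\,e^{-(\alpha-2/3)\Delta/2}\ .
\eeq
In the third, for any chosen $a\in(1/2,2/3]$, the scale \eqref{eq:scale} is attained:
\beq\label{eq:C}
\gamma\gtrsim e^{-(2a-1)\Delta}\ ,\qquad\text{and}\qquad \V\gtrsim e^{a\Delta}\ \text{ with probability}\gtrsim1/\Delta\ .
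\eeq
The symbols $\gtrsim$, $\lesssim$ and $\asymp$ hide positive constants that do not depend on $\Delta$.

The intuition behind \eqref{eq:A} is simple. A long slope with $\Omega=9/8$ delivers $n\sim e^{\Delta/3}$ patches to a short shelf just before reheating. If the shelf is nearly critical, these patches leave about $n^2$ descendants before they die out. This resonance is absent at constant $\Omega$~\cite{DSV1}, and also when $\Omega$ approaches one only near the barrier~\cite{LP}.

\subsection{The Potential}

Define a coordinate $x\in[0,L]$ that increases uphill by $dx=\sqrt S\,d\phi$, and let $\sigma=S+\frac12\log S$. Then \eqref{eq:gen} becomes
\beq
\Lop=\partial_x^2-b(x)\,\partial_x\ ,\qquad b=-\sigma'\ ,\qquad dm=e^\sigma dx\ ,
\eeq
where primes denote $\partial_x$. We place a reflecting barrier at $x=L$. Any smooth positive $b$, together with the value $S_{\rm top}=S(L)$, determines $S(x)$, and with it $\phi(x)$ and $V=24\pi^2/S$. The chain rule gives
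\beq\label{eq:sr}
S'=-\frac{b}{1+1/(2S)}\ ,\qquad\Omega=\frac{S'^2}{12}\ ,\qquad\epsilon_V=\frac{S'^2}{2S}\ ,\qquad\eta_V=-S''+3\epsilon_V\ .
\eeq

We choose the ground state first and read off the drift from it. For $a\in(1/2,2/3]$, set
\beq
r=\sqrt{\frac{3(1-a)}{a}}\ ,\qquad R=\frac3r\ ,\qquad b_0=r+R\ .
\eeq
Then $r<R\le2r$ and $R=ab_0$. Both $e^{rx}$ and $e^{Rx}$ are annihilated by $\partial_x^2-b_0\partial_x+3$. Let $\theta$ be a smooth non-increasing function equal to one on $[0,1]$ and to zero on $[2,\infty)$, and let $\ell$ be large. Define $h_1=e^{Rx}-e^{rx}$ for $x\le\ell$, and continue it by
\beq
\frac{h_1'}{h_1}=\rho(x)\equiv r+\frac{(R-r)\,\theta(x/\ell)}{1-e^{-(R-r)x}}\ .
\eeq
For $x\ge2\ell$ this gives $h_1=Ae^{rx}$, with $A>0$ independent of $L$. We account for the barrier by setting
\beq\label{eq:h}
h=h_1-\left[1-\theta\!\left(\frac{x}{2\ell}\right)\right]\frac{Ar}{R}\,e^{rL+R(x-L)}\ ,\qquad b=\frac{h''+3h}{h'}\ .
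\eeq
For $L$ large, $h'>0$ on $[0,L)$, and $b=b_0$ outside $[\ell,4\ell]$. By construction,
\beq
(\Lop+3)h=0\ ,\qquad h(0)=0\ ,\qquad h'(L)=0\ .
\eeq

On $[\ell,2\ell]$ we have $b=\rho+(3+\rho')/\rho$, with $r\le\rho\le R+{\cal O}(1/\ell)$ and $\rho',\rho''={\cal O}(1/\ell)$. On $[2\ell,4\ell]$, both $b-b_0$ and $b'$ vanish exponentially as $L\to\infty$. Hence
\beq
2\sqrt3-{\cal O}(1/\ell)\le b\le b_0+{\cal O}(1/\ell)\ ,\qquad b'={\cal O}(1/\ell)\ .
\eeq
By \eqref{eq:sr}, the slow-roll parameters are as small as we like once $\ell$ and $S_{\rm top}$ are large. For $a=2/3$ the model has $\Omega\simeq9/8$, except for one broad dip in which the slope falls by about six percent and $\Omega$ passes just below one.

We now fix $\ell$ and take $L\to\infty$. Inflation ends at a point $x_0\in(0,1/L]$, which is our tuning parameter, and the initial density $f$ is constant on $[L-1,L]$. Uniformly in $L$, $x_0$ and $S_{\rm top}$,
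\beq\label{eq:asym}
h(x)\asymp\min(x,1)\,e^{rx}\ ,\qquad p(x)\equiv e^{\sigma(x)-\sigma(0)}\asymp e^{-b_0x}\ .
\eeq
Because the drift is bounded, $\chi\gtrsim1$ on $[x_0,x_0+1]$. Together with $\chi\le1$, this gives $S_f=\sigma(0)+{\cal O}(1)$. Likewise $S_i=\sigma(L)+{\cal O}(1)$, so that
\beq\label{eq:Delta}
\Delta=b_0L+{\cal O}(1)=S_{\rm end}-S_{\rm top}+\frac12\log\frac{S_{\rm end}}{S_{\rm top}}+{\cal O}(1)\ .
\eeq
We are free to take $1\ll S_{\rm top}\ll S_{\rm end}$. The whole evolution then has $H\ll M_{\rm pl}$, while $\Delta/S_{\rm end}\to1$.

\subsection{Moments of the Volume}

We first show that inflation is not eternal. By \eqref{eq:asym},
\beq\label{eq:J}
J(x)\equiv\int_{x_0}^x\frac{dy}{p\,h^2}\lesssim\frac1{x_0}+e^{(R-r)x}\ ,\qquad\int_{x_0}^Lp\,h^2J\,dx\lesssim\frac1{x_0}+L\lesssim\frac1{x_0}\ .
\eeq
Write any function with $\psi(x_0)=0$ as $\psi=hZ$. Integrating by parts with $(ph')'=-3ph$ and $h'(L)=0$ gives
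\beq
\int_{x_0}^Lp\left(\psi'^2-3\psi^2\right)dx=\int_{x_0}^Lp\,h^2Z'^2\,dx\ .
\eeq
The Cauchy--Schwarz inequality gives $Z(x)^2\le J(x)\int ph^2Z'^2$. Multiplying by $ph^2$, integrating and using \eqref{eq:J}, we conclude that
\beq\label{eq:gaplow}
\lambda_1-3\gtrsim x_0\ ,\qquad\gamma\gtrsim x_0\ .
\eeq
The expected number of inflating patches decays as $e^{-(\lambda_1-3)N}$ with the number of e-folds $N$. Inflation therefore ends everywhere with probability one.

Let $\V_1\le\V$ be the volume that descends from a single daughter born at $x$. Define $u_1=\langle\V_1\rangle_x$ and $u_2=\langle\V_1(\V_1-1)\rangle_x$. Summing over single lineages, and over pairs of lineages according to the time they separate, gives the standard formulas (see, e.g.,~\cite{HR})
\beq
u_1(x)=\left\langle e^{3\tau}\right\rangle_x\ ,\qquad u_2(x)=6\left\langle\int_0^\tau e^{3N}u_1(x_N)^2\,dN\right\rangle_x\ .
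\eeq
Here $x_N$ is a single diffusing trajectory and $\tau$ is the time at which it reaches $x_0$. Since $\lambda_1>3$, both moments are finite. They are the unique solutions of
\beq\label{eq:mom}
(\Lop+3)u_1=0\ ,\qquad(\Lop+3)u_2=-6u_1^2\ ,
\eeq
with $u_1(x_0)=1$, $u_2(x_0)=0$ and vanishing derivatives at $L$. Thus, for $x\ge1$,
\beq\label{eq:mean}
u_1(x)=\frac{h(x)}{h(x_0)}\asymp\frac{e^{rx}}{x_0}\ .
\eeq
The Green's function of $-\Lop-3$ with respect to $p\,dy$ is $h(x)h(y)J(\min(x,y))$, which implies
\beq
\frac{u_2(x)}{u_1(x)^2}\le\frac{6J(x)}{h(x)}\int_{x_0}^Lp\,h^3\,dy\ .
\eeq
Now $ph^3\lesssim e^{(2r-R)y}$ with $2r\ge R$, and $u_1\ge1$. For $x\ge1$ we therefore obtain
\beq\label{eq:ratio}
\frac{\langle\V_1^2\rangle_x}{\langle\V_1\rangle_x^2}\lesssim L\,e^{(2r-R)L}\left(\frac{e^{-rx}}{x_0}+e^{-(2r-R)x}\right)\ .
\eeq

These estimates do not depend on the division rule. For $k$ daughters the $6$ in \eqref{eq:mom} becomes $3k$, and for the continuum equation of~\cite{DSV1} it becomes $3$.

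\subsection{Large Volumes}

We convert moments into probabilities with the second-moment inequality
\beq\label{eq:PZ}
\Prob(\V_1\ge v)\ge\frac{\langle\V_1\rangle^2}{4\langle\V_1^2\rangle}\qquad\text{whenever}\qquad\left\langle\V_1{\bf 1}_{\V_1<v}\right\rangle\le\frac12\langle\V_1\rangle\ .
\eeq
It follows from Cauchy--Schwarz applied to $\langle\V_1{\bf 1}_{\V_1\ge v}\rangle$. The condition always holds for $v=\langle\V_1\rangle/2$.

To prove \eqref{eq:C}, take $x_0=e^{-(R-r)L}$. For $x\in[L-1,L]$, the mean \eqref{eq:mean} is of order $e^{RL}\asymp e^{a\Delta}$ and the ratio \eqref{eq:ratio} is $\lesssim L$. Equation \eqref{eq:PZ} then gives the stated probability. The bound on $\gamma$ is \eqref{eq:gaplow}, since $R-r=(2a-1)b_0$.

For the other two families we take $a=2/3$. Then $R=2r$, $r=\sqrt{3/2}$, $b_0=3r<4$ and $e^{2rL}\asymp e^{2\Delta/3}$. The ratio \eqref{eq:ratio} reduces to
\beq\label{eq:ratio2}
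\frac{\langle\V_1^2\rangle_x}{\langle\V_1\rangle_x^2}\lesssim L\left(\frac{e^{-rx}}{x_0}+1\right)\ .
\eeq

To prove \eqref{eq:B}, let $v$ be a constant multiple of $e^{\alpha b_0L}$ that exceeds both $e^{\alpha\Delta}$ and $e^{2rL}$. Take $x_0=c_1v^{-1/2}$, with $c_1\le1$ a constant, and average over the initial state. Since $\V$ is finite, the upper bound \eqref{eq:main} applies to $\V_1$ and gives
\beq
\left\langle\V_1{\bf 1}_{\V_1<v}\right\rangle\le\int_0^v\Prob(\V_1\ge v')\,dv'\lesssim e^{rL}v^{1/2}\asymp c_1\langle\V_1\rangle\ .
\eeq
For small enough $c_1$ the condition in \eqref{eq:PZ} holds. Because $x_0\le e^{-rL}$, \eqref{eq:ratio2} then yields $\Prob(\V_1\ge v)\gtrsim x_0e^{rL}/L$, which is \eqref{eq:B}.

To prove \eqref{eq:A}, set $D=9\log L$ and $x_0=e^{-r(L-D)}$. By \eqref{eq:mean}, \eqref{eq:PZ} and \eqref{eq:ratio2}, a patch anywhere in $[L-D,L]$ produces a volume $\gtrsim e^{2r(L-D)}$ with probability $\gtrsim1/L$. It remains to show that many such patches are created. We follow one daughter of the initial patch for $T=\log L$ e-folds.

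First, its descendants are unlikely to leave $[L-D,L]$ in this time. On that interval the function $G=\cosh(L-x)$ satisfies $\Lop G\le(1+b_0)G$ and $G'(L)=0$. Hence $e^{-(1+b_0)N}G(x_N)$ is a supermartingale until the trajectory reaches $L-D$. Summing over the expected number $e^{3T}$ of lineages, the probability that any of them reaches $L-D$ by time $T$ is at most
\beq
e^{3T}e^{(1+b_0)T}\,\frac{\cosh1}{\cosh D}\lesssim L^{b_0-5}\le\frac1L\ .
\eeq

Second, the population is unlikely to be small. In the absence of reheating, the number of descendants at time $T$ is geometrically distributed with mean $L^3$. It is below $L^2$ with probability at most $1/L$.

With probability $1-{\cal O}(1/L)$, there are thus at least $L^2$ patches in $[L-D,L]$ at time $T$. Their futures are independent, so the chance that none of them produces a volume $\gtrsim e^{2r(L-D)}$ is exponentially small in $L$. Finally, $e^{2r(L-D)}\asymp L^{-18r}e^{2\Delta/3}$, with $18r<23$ and $L\le\Delta$. This proves \eqref{eq:A}.

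By \eqref{eq:Delta}, these models typically produce $\V=e^{(2/3-o(1))S_{\rm end}}$. They exceed $e^{S_{\rm end}/2}$ by an exponentially large factor with probability tending to one, contradicting the conjecture of~\cite{DSV1,DSV2}.

\section{Outlook and Conclusions}

Within the branching description of inflation, detailed balance alone determines how much finite volume can be produced. Defining the number of e-folds as $\frac13\log\V$, the classical limit is $S/12$, the limit for constant slope is $S/6$~\cite{DSV1}, and the optimal limit over all potentials is $2S/9$. The interpretation of the horizon entropy as a count of states therefore passes the test of~\cite{ADNTV} for every model in this class. The exponent $1/2$ is not universal, and a holographic explanation of the bound would need to accommodate $2/3$.

The saturating models are extreme. They have super-Planckian field ranges, as do the models that saturate $e^{S/2}$, and they lie within roughly $e^{-\Delta/3}$ of the transition. Equation \eqref{eq:gap} shows that this tuning cannot be avoided. Slow-roll corrections are far larger than this window and will shift the critical point. We expect that retuning the potential compensates for the shift, but we have not shown this in the full quantum theory. Our upper bounds also assume an integer number of daughters, and we make no claim about the formal limit $k\to1$.

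Two directions stand out for future work. One is to evaluate the housekeeping factor $\omega$ for the phase-space dynamics of~\cite{GGP}. The other is to determine whether the non-Gaussian tails of~\cite{CGP} respect detailed balance with the de Sitter weight. If they do, \eqref{eq:main} shows that they cannot violate the entropy bound, wherever they place the transition.

\begin{thebibliography}{99}

\bibitem{ADNTV} N.~Arkani-Hamed, S.~Dubovsky, A.~Nicolis, E.~Trincherini and G.~Villadoro, ``A Measure of de Sitter Entropy and Eternal Inflation,'' arXiv:0704.1814.

\bibitem{Snowmass} D.~Green, J.~T.~Ruderman, B.~R.~Safdi, J.~Shelton et al., ``Snowmass Theory Frontier: Astrophysics and Cosmology,'' arXiv:2209.06854.

\bibitem{DSV1} S.~Dubovsky, L.~Senatore and G.~Villadoro, ``The Volume of the Universe after Inflation and de Sitter Entropy,'' arXiv:0812.2246.

\bibitem{DSV2} S.~Dubovsky, L.~Senatore and G.~Villadoro, ``Universality of the Volume Bound in Slow-Roll Eternal Inflation,'' arXiv:1111.1725.

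\bibitem{CDNSZ} P.~Creminelli, S.~Dubovsky, A.~Nicolis, L.~Senatore and M.~Zaldarriaga, ``The Phase Transition to Slow-roll Eternal Inflation,'' arXiv:0802.1067.

\bibitem{LP} M.~Lewandowski and A.~Perko, ``Leading slow roll corrections to the volume of the universe and the entropy bound,'' arXiv:1309.6705.

\bibitem{CGP} T.~Cohen, D.~Green and A.~Premkumar, ``A Tail of Eternal Inflation,'' arXiv:2111.09332.

\bibitem{GGP} D.~Green, K.~Gupta and A.~Premkumar, ``The Quantum Mechanics of Rare Events: From Quantum Walks to Stochastic Inflation,'' arXiv:2608.06319.

\bibitem{CIM} J.~Cotler, V.~Ivo and J.~Maldacena, ``Renormalization in Liouville gravity and stochastic inflation,'' arXiv:2608.26244.

\bibitem{Starobinsky} A.~A.~Starobinsky, ``Stochastic de Sitter (inflationary) stage in the early universe,'' Lect.\ Notes Phys.\ {\bf 246} (1986) 107.

\bibitem{LW} K.~Lee and E.~J.~Weinberg, ``Decay of the True Vacuum in Curved Space-Time,'' Phys.\ Rev.\ D {\bf 36} (1987) 1088.

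\bibitem{CR} M.~G.~Crandall and P.~H.~Rabinowitz, ``Some continuation and variational methods for positive solutions of nonlinear elliptic eigenvalue problems,'' Arch.\ Rational Mech.\ Anal.\ {\bf 58} (1975) 207.

\bibitem{TD} E.~Tomberg and K.~Dimopoulos, ``Eternal inflation near inflection points: a challenge to primordial black hole models,'' arXiv:2507.15522.

\bibitem{HR} S.~C.~Harris and M.~I.~Roberts, ``The many-to-few lemma and multiple spines,'' Ann.\ Inst.\ H.\ Poincar\'e Probab.\ Statist.\ {\bf 53} (2017) 226.

\end{thebibliography}

\end{document}
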